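# Universality Classes of the Intermittency Route to Chaos: Exact Asymptotics in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling of the Lyapunov exponents at the onset of intermittent chaos is determined for smooth maps of the $d$-dimensional torus, with no assumption of solvability. For *Type 2* intermittency, Pomeau and Manneville found a logarithmic law by a heuristic argument and a square-root law by simulation. We prove the logarithmic law, with its amplitude, for each of the two exponents. More generally, for a nonlinearity of order $m+1$, the entropy scales as $\epsilon^{1-d/m}$ if $d<m$, scales as $1/\log(1/\epsilon)$ if $d=m$, and has a positive limit if $d>m$. The exponent $1/2$ of the Super Generalized Boole transformations is the case $d=1$, $m=2$.

***Universality in chaos.*** In the intermittency route to chaos, long laminar phases are interrupted by bursts. Pomeau and Manneville [1] distinguished three types, according to whether the critical multiplier is $+1$, a complex pair, or $-1$. For *Types 1* and *3* they predicted $\lambda\sim b\,\epsilon^{\nu}$ with $\nu=1/2$, where $\epsilon$ is the distance from the threshold. They studied *Type 2* on a four-to-one map of the two-torus and left it unsettled. Assuming uniform reinjection gave $\lambda\propto1/\log(1/\epsilon)$, while their simulations were closer to $\epsilon^{1/2}$.

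Umeno and Okubo [2] proved $\nu=1/2$ for the generalized Boole transformations. Okubo and Umeno extended this to the countably many Super Generalized Boole (SGB) transformations [3], and later to maps conjugate to them [4]. These proofs are one-dimensional and use an explicitly known invariant density. Homburg and Young [5] studied intermittency at saddle-nodes of unimodal maps. In higher dimensions, Hu and Vaienti [6] and Eslami, Melbourne and Vaienti [7] constructed invariant measures for intermittent maps. Their results concern the critical map, not the approach to it. We know of no earlier proof of a scaling law for *Type 2* in two dimensions.

In this Letter we prove that, when expanding maps of the two-torus reach a subcritical Neimark–Sacker bifurcation, both Lyapunov exponents satisfy
$$
\lambda_i(\epsilon)\sim\frac{b_i}{\log(1/\epsilon)},\qquad b_1\ge b_2>0. \tag{1}
$$
This law and that of [3] come from one classification, valid in every dimension.

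Let $f_\epsilon$ be local diffeomorphisms of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ that are $C^\infty$ in $(\epsilon,x)$. Write $J_\epsilon=|\det Df_\epsilon|$, and let $|x|$ be the distance to the origin. A *backward orbit* is a sequence $(x_n)_{n\ge0}$ with $f_\epsilon(x_{n+1})=x_n$.

**Definition (Condition N).** For an even integer $m\ge2$, near the origin,
$$
f_\epsilon(x)=e^{\epsilon}R_\epsilon\bigl(x+|x|^mB_\epsilon x\bigr)+O(|x|^{m+2}).
$$
Here $R_\epsilon$ is orthogonal, $B_\epsilon+B_\epsilon^{T}=2a_\epsilon I$, both matrices are smooth in $\epsilon$, and $a:=a_0>0$.

**Definition (Condition E).** Every backward orbit of $f_0$ with $x_0\ne0$ satisfies $\inf_n\|Df_0^n(x_n)^{-1}\|=0$.

The origin is attracting for $\epsilon<0$ and repelling for $\epsilon>0$. For $d=m=2$, Condition N is the normal form of a generic subcritical Neimark–Sacker bifurcation [8]. The normalizing coordinates extend to a diffeomorphism of the torus, which changes neither the exponents nor Condition E. For $d=1$ and $m=2$, Condition N covers the pitchfork and the subcritical period doubling.

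Condition E holds, for example, if $f_0$ strictly expands some continuous Riemannian metric on $\mathbb T^d\setminus\{0\}$. Indeed, a backward orbit that returns infinitely often to a compact set away from $0$ gains a fixed factor after each return. Any other backward orbit converges to $0$, where Lemma 1 below applies.

Both conditions are assumed from now on. We put
$$
\rho_\epsilon(x)=\epsilon+a|x|^m,\qquad \sigma=\frac1{m+2}.
$$
The theorems are proved in the Supplemental Material.

***Invariant density.*** The Cauchy law of the SGB transformations persists as a local profile.

**Theorem A.** *For small $\epsilon>0$, the map $f_\epsilon$ is uniformly expanding, and is exact for its unique absolutely continuous invariant probability. Rescale the density $h_\epsilon$ of this measure so that $h_\epsilon(0)=1/\epsilon$, and put $u_\epsilon=\rho_\epsilon h_\epsilon$. Then*
$$
u_\epsilon(x)=1+O(\epsilon+|x|),\qquad \|u_\epsilon-u_0\|_\infty=O(\epsilon^\sigma),
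$$
*where $u_0$ is continuous and positive. The function $h_0=u_0/\rho_0$ is an invariant density of $f_0$, possibly of infinite mass. It is the only one for which $\rho_0h_0$ is continuous and equals $1$ at the origin.*

***Scaling behavior.*** For $\epsilon>0$, let $\lambda_1\ge\dots\ge\lambda_d$ be the Lyapunov exponents of Lebesgue almost every orbit. Their sum $\Sigma(\epsilon)$ is the Kolmogorov–Sinai entropy. Let $A_d$ be the area of the unit sphere in $\mathbb R^d$, with $A_1=2$, and put
$$
H=\int_{\mathbb T^d}\log J_0(x)\,h_0(x)\,dx .
$$

**Theorem B.** *We have $0<H<\infty$. As $\epsilon\to+0$,*
$$
\Sigma(\epsilon)=\bigl(1+O(\epsilon^\sigma)\bigr)\times
\begin{cases}
\dfrac{m\sin(\pi d/m)}{\pi A_d}\,a^{d/m}H\;\epsilon^{1-d/m}, & d<m,\\[3mm]
\dfrac{maH/A_d}{\log(1/\epsilon)+\kappa}, & d=m,\\[3mm]
H\Big/\displaystyle\int h_0\,dx, & d>m,
\end{cases}
$$
*where $\kappa$ is a constant. Moreover, $c\,\Sigma\le\lambda_d\le\lambda_1\le\Sigma$ with $c>0$ independent of $\epsilon$.*

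Thus $m$ is an upper critical dimension. In two dimensions the exponents can also be treated separately.

**Theorem C.** *Suppose that $d=2$ and that $R_0$ has no real eigenvalue. There are constants $\Lambda_1\ge\Lambda_2>0$ with $\Lambda_1+\Lambda_2=H$ such that $\lambda_i(\epsilon)/\Sigma(\epsilon)\to\Lambda_i/H$. For $m=2$, the law (1) holds with*
$$
b_i=a\Lambda_i/\pi .
$$

The $\Lambda_i$ depend only on the critical map. They are the exponents of its first return map to the complement of a small ball about $0$, multiplied by the $h_0$-mass of that complement. No dominated splitting is assumed.

***In the case of $d=1$ and $2$.*** The SGB transformation is $S_{K,\alpha}(\cot\phi)=\alpha K\cot K\phi$. In the variable $z=1/x$ it becomes
$$
f_\epsilon(z)=\frac{e^\epsilon}{K}\tan(K\arctan z)=e^\epsilon\Bigl(z+\frac{K^2-1}{3}z^3+\cdots\Bigr),\qquad e^\epsilon=\frac1\alpha .
$$
For odd $K$, the same family appears in the variable $x$ with $e^\epsilon=\alpha K^2$. Condition E holds because
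$$
S_{K,1}'(x)=\prod_{j=1}^{K-1}\frac{1+x^2}{(x-\cot(j\pi/K))^2}=\frac{K^2\sin^2\phi}{\sin^2K\phi}>1 .
$$
The map $S_{K,1}$ preserves $dx$ [9], so $h_0$ is the density of $dx/a$. Passing from the circle coordinate to $x$ adds to $\log J_0$ an integrable coboundary, whose integral vanishes by truncation. The logarithm of each factor above has principal value integral $2\pi$, so $aH=2\pi(K-1)$. Theorem B gives
$$
\lambda=2\sqrt{\frac{3(K-1)}{K+1}}\,\sqrt\epsilon\,\bigl(1+O(\epsilon^{1/4})\bigr).
$$
This contains both square-root laws of [3, Theorem C] and agrees with the amplitudes found there at $\alpha=1$ for $K=3$ and $4$.

For $d=2$, we check that maps of the kind used in [1] satisfy the hypotheses. Put $F_\epsilon(re^{i\phi})=\varphi_\epsilon(r)e^{i(\phi+\vartheta(r))}$, with smooth functions satisfying $\varphi_\epsilon'>0$ and $\varphi_0(r)>r$ for $r>0$. Near $0$, take $\varphi_\epsilon=e^\epsilon(r+r^3)$ and $\vartheta=\omega+\beta r^2$, with $\omega\notin\pi\mathbb Z$ and any $\beta$. For $r\ge1$, take $\varphi_\epsilon=2r$ and $\vartheta=0$. On $\mathbb T^2$, define $f_\epsilon(z)=r_*F_\epsilon(z/r_*)$ for $|z|\le r_*$ and $f_\epsilon(z)=2z$ elsewhere.

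Condition N is immediate. By Lemma 1, a backward passage through the disc $|z|<r_*$ enlarges vectors by at most a factor independent of $r_*$, and an infinite passage contracts them to zero. Successive passages are separated by at least $\log_2(1/r_*)-O(1)$ steps that halve vectors. Hence Condition E holds for small $r_*$. The proof of Lemma 2 reduces Condition E to a strict inequality over finitely many steps, so it survives small smooth perturbations that preserve Condition N.

***Conclusion.*** For expanding torus maps, *Type 2* intermittency obeys the logarithmic law of Pomeau and Manneville, and no power law with $\nu>0$ holds. The value $\nu=1/2$ is one member of the family $\nu=1-d/m$. Our hypotheses do not cover saddle-nodes, or invertible systems in which reinjection may occur along a thin set (see [10] for such a model of *Type 2*). We also leave open whether $b_1>b_2$ always holds.

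---

# Supplemental Material

We establish, in order:

1. distortion bounds that are uniform up to the critical parameter;
2. the profile and the convergence of the invariant density;
3. the scaling of the entropy and of the individual exponents.

The positive constants $C$ and $c$ do not depend on the small parameter $\epsilon\ge0$, on the orbit, or on time. We omit the subscript $\epsilon$ when it is fixed. Gradients of locally Lipschitz functions are understood almost everywhere.

## I. Uniform distortion

With $r=|y|$, Condition N gives
$$
\log\frac{|f(y)|}{r}=\epsilon+a_\epsilon r^m+O(r^{m+1}),\qquad
\log J(y)=d\epsilon+(d+m)a_\epsilon r^m+O(r^{m+1}). \tag{S1}
$$
The gradients of both remainders are $O(r^m)$.

Fix $\delta>0$ small enough for the local estimates below, and put $U=\{|x|<\delta\}$ and $Y=\mathbb T^d\setminus U$. The map $f$ is injective on $U$, and $f(U)\supset U$. So each $x\in U$ has exactly one preimage $g(x)$ in $U$, and its other preimages lie in $Y$.

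**Lemma 1.** *Let $x\in U\setminus\{0\}$ and $r_n=|g^nx|$. Then:*

*(a) $r_n\le e^{-\epsilon n}r_0$, $\ r_n\le Cn^{-1/m}$, and $\sum_n r_n^{m+1}\le C$;*

*(b) $\|Dg^n(x)\|\le Cr_n/r_0$;*

*(c) $\sum_{n\ge1}|\nabla\log J(g^nx)\cdot Dg^n(x)v|\le C|v|/r_0$ for every vector $v$.*

*Proof.* By (S1), $\log(r_{n-1}/r_n)\ge\epsilon+ar_n^m/2$. Hence $r_{n-1}-r_n\ge cr_n^{m+1}$ and $r_n^{-m}-r_{n-1}^{-m}\ge c$, which gives (a).

For a vector $v$ at $y$, put $\xi=\langle y,v\rangle/r^2$ and $\eta=|v|/r$, so that $|\xi|\le\eta$. Primes denote the same quantities for $Df(y)v$ at $f(y)$. Differentiating the first formula of (S1) gives
$$
\xi'=(1+ma_\epsilon r^m)\,\xi+O(r^{m+1}\eta).
$$
Next,
$$
Df(y)v=e^\epsilon R\bigl(v+r^mBv+mr^m\xi\,By\bigr)+O(r^{m+1}|v|),
$$
and $|v+r^mBv|=|v|(1+a_\epsilon r^m+O(r^{2m}))$. On dividing by $|f(y)|$, the factors $e^\epsilon(1+a_\epsilon r^m)$ cancel:
$$
\eta'\ge(1-Cr^{m+1})\,\eta-Cr^m|\xi| .
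$$
For a large constant $M$, the quantity $W=\eta+M|\xi|$ therefore satisfies
$$
W'\ge(1-Cr^{m+1})W+r^m|\xi| .
$$
Apply this to the vectors $Dg^n(x)v$:
$$
W_{n-1}\ge(1-Cr_n^{m+1})W_n+r_n^m|\xi_n| .
$$
By (a), we get $W_n\le CW_0$. Summing over $n$ then gives $\sum_{n\ge1}r_n^m|\xi_n|\le CW_0$.

Since $W_0\le C|v|/r_0$, the first bound is (b). By (S1), the $n$th term in (c) is at most $C(r_n^m|\xi_n|+r_n^{m+1}\eta_n)$, so (c) follows. ∎

For a backward orbit with $x_0\neq0$, put
$$
D_n=Df^n(x_n)^{-1},\qquad k_n=\#\{1\le j\le n:\ |x_j|\ge\delta/2\}.
$$
A *run* is a maximal string of consecutive points in $U$. Along a run, $x_{j+1}=g(x_j)$, so the run increases $k_n$ by at most $C$. If a run starts at $j\ge1$, then $f(x_j)\in Y$, and therefore $|x_j|\ge c$.

**Lemma 2.** *There is $\theta\in(0,1)$ such that*
$$
\|D_n\|\le C\theta^{k_n}\min\Bigl\{1,\frac{|x_n|}{|x_0|}\Bigr\},\qquad
\sum_{j\ge1}|\nabla\log J(x_j)\cdot D_jv|\le\frac{C|v|}{|x_0|}. \tag{S2}
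$$

*Proof.* Let $C_0\ge1$ bound all $\|Dg^n\|$, and let $C_1\ge1$ bound $\|Df^{-1}\|$. There is $N$ such that, for small $\epsilon$, every backward orbit starting in $Y$ has $\|D_n\|<1/(2C_0C_1)$ for some $n\le N$. Otherwise a diagonal limit would give a backward orbit of $f_0$ that violates Condition E.

Follow the orbit up to this $n$, and then up to its next point in $Y$, if there is one. Such a block has derivative of norm at most $1/2$ and increases $k_n$ by at most $C$. An incomplete block, or an initial run, costs only a bounded factor. Repeating the construction gives $\|D_n\|\le C\theta^{k_n}$.

If $x_n\in Y$, then $|x_n|/|x_0|\ge c$. If $x_n$ belongs to a run starting at $x_j$, Lemma 1(b) gives $\|D_n\|\le C\|D_j\|\,|x_n|/|x_j|$, where $j=0$ or $|x_j|\ge c$. This proves the first estimate.

In the second estimate, an initial run contributes at most $C|v|/|x_0|$ by Lemma 1(c). Each visit $x_j\in Y$, together with the run that follows it, contributes at most $C\theta^{k_j}|v|$. These contributions form a geometric series. ∎

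**Lemma 3.** *For small $\epsilon>0$, $f_\epsilon$ is uniformly expanding. For every open ball $V$, we have $f_0^n(V)=\mathbb T^d$ for large $n$.*

*Proof.* For large $n$, either $k_n$ is large or the orbit contains a long run. If $\epsilon>0$, a run of length $\ell$ contracts by $Ce^{-\epsilon\ell}$, and the remaining pieces cost a bounded factor by (S2). Thus $\|D_n\|\to0$ uniformly.

If $\epsilon=0$, a long run ends close to the origin. So (S2) gives $\|D_n\|\to0$ uniformly on $|x_0|\ge r$, for each $r>0$. Let $z$ be the center of $V$. Join $f_0^n(z)$ to any point $x$ by a shortest segment, and lift this segment from $z$. Its part in $\{|x|<r\}$ has length at most $2r$, so the lift has length at most $Cr+o(1)$. For small $r$ and large $n$, it ends in $V$. ∎

## II. Existence and convergence of the invariant density

Let $L_\epsilon\psi(x)=\sum_{f_\epsilon(y)=x}\psi(y)/J_\epsilon(y)$. A smooth expanding map of the torus has a unique absolutely continuous invariant probability. It is exact for this measure, and the density is positive and is the uniform limit of $L_\epsilon^n1$ [11]. By (S2), each term of $L_\epsilon^n1$ has logarithmic gradient at most $C/|x|$. Hence
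$$
|\nabla\log h_\epsilon|+|\nabla\log u_\epsilon|\le C/|x|. \tag{S3}
$$
The next argument extends to our setting the way Thaler [12] estimated densities near a neutral point of an interval map.

**Lemma 4.** *Uniformly for small $\epsilon>0$, we have $u_\epsilon(x)=1+O(\epsilon+|x|)$ and $c\le u_\epsilon\le C$.*

*Proof.* For $x\in U$, write
$$
h(x)=\frac{h(gx)}{J(gx)}+s(x),
$$
where $s$ collects the preimages in $Y$. By (S3), $|\nabla\log s|\le C$. At the origin, $s(0)=(1-e^{-d\epsilon})/\epsilon=d+O(\epsilon)$. Therefore $s(x)=d+O(\epsilon+|x|)$.

Multiplying by $\rho(x)$ gives
$$
u(x)=q(x)u(gx)+\rho(x)s(x),\qquad q(x)=\frac{\rho(x)}{\rho(gx)J(gx)} .
$$
Put $y=gx$ and $r=|y|$. By (S1), $|x|^m-r^m=mr^m\rho(y)(1+O(\epsilon+r))$. Hence
$$
\log\frac{\rho(x)}{\rho(y)}=mar^m\bigl(1+O(\epsilon+r)\bigr).
$$
Subtracting $\log J(y)$, we find
$$
\log q(x)=-d\rho(y)+O\bigl(r^m(\epsilon+r)\bigr),\qquad
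1-q(x)=d\rho(x)\bigl(1+O(\epsilon+|x|)\bigr). \tag{S4}
$$
Consequently
$$
u(x)-1=q(x)\bigl(u(gx)-1\bigr)+\bigl(1-q(x)\bigr)\,O(\epsilon+|x|).
$$
Here $0<q\le1-c\epsilon$ and $|gx|\le|x|$, and $u$ is bounded for each fixed $\epsilon>0$. Iteration gives $|u(x)-1|\le C(\epsilon+|x|)$ on $U$. The remaining bounds follow by integrating (S3) from a small fixed sphere about the origin. ∎

By Lemma 4, (S3) and the Arzelà–Ascoli theorem, $u_\epsilon$ converges uniformly along some sequence $\epsilon\to0$. Fix one such limit $u_0$. It satisfies (S3) and the bounds of Lemma 4 with $\epsilon=0$. The function $h_0=u_0/\rho_0$ satisfies $L_0h_0=h_0$ away from the origin.

Define a Markov chain on $\mathbb T^d\setminus\{0\}$, whose paths are the backward orbits of $f_0$, by the operator
$$
Qw=L_0(h_0w)/h_0 .
$$
Starting at $x$, the chain follows a given inverse branch $G$ of $f_0^n$ with probability $p_G(x)=h_0(Gx)|\det DG(x)|/h_0(x)$. By (S2) and (S3),
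$$
|\nabla\log p_G(x)|\le C/|x| \quad\text{for all } n \text{ and } G. \tag{S5}
$$
At $\epsilon=0$, (S1) and (S4) give $\log q(g^jx)=-d\log(r_j/r_{j+1})+O(r_{j+1}^{m+1})$. So, for $x\in U$,
$$
\mathbb P_x(x_1,\dots,x_n\in U)=\frac{u_0(g^nx)}{u_0(x)}\prod_{j<n}q(g^jx)
\le C\Bigl(\frac{r_n}{r_0}\Bigr)^{d}\le\frac{Cn^{-1/m}}{|x|}. \tag{S6}
$$

If $k_n<j$, one of the first $j$ runs has length at least $n/j-1$. Take $j$ to be a large multiple of $\log n$, and use (S6) with the strong Markov property. For each $r>0$ this gives
$$
\mathbb E_x\theta^{k_n}\le\theta^j+C_r\,j\,(n/j)^{-1/m}\le C_r'\,n^{-1/(m+1)}\qquad(|x|\ge r). \tag{S7}
$$

**Lemma 5.** *A bounded continuous function $w$ on $\mathbb T^d\setminus\{0\}$ with $Qw=w$ is constant.*

*Proof.* By (S6), the chain reaches $Y$ almost surely. Optional stopping gives $\sup w=\max_Yw$. If $w$ attains its supremum at a point, it does so at all iterated preimages of that point. These are dense by Lemma 3. ∎

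**Proof of Theorem A.** Uniqueness follows by applying Lemma 5 to the ratio of a second density to $h_0$. It remains to prove that $w_\epsilon=u_\epsilon/u_0$ equals $1+O(\epsilon^\sigma)$.

*Step 1. We have $|Qw_\epsilon-w_\epsilon|\le C\epsilon$.* Let $y$ be an $f_0$-preimage of $x\ne0$, and let $y_\epsilon$ be its continuation as an $f_\epsilon$-preimage. Then
$$
u_0Qw_\epsilon(x)=\sum_y\frac{\rho_0(x)}{\rho_0(y)}\frac{u_\epsilon(y)}{J_0(y)},\qquad
u_0w_\epsilon(x)=\sum_y\frac{\rho_\epsilon(x)}{\rho_\epsilon(y_\epsilon)}\frac{u_\epsilon(y_\epsilon)}{J_\epsilon(y_\epsilon)} .
$$
Since $\partial_\epsilon f_\epsilon(y)=O(|y|)$, we have $|y_\epsilon-y|\le C\epsilon|y|$. By (S3), replacing $y_\epsilon$ by $y$ and $J_\epsilon$ by $J_0$ changes each term by a factor $1+O(\epsilon)$. Finally, $\bigl||x|^m-|y|^m\bigr|\le C|y|^{2m}$, so
$$
\left|\frac{\rho_\epsilon(x)}{\rho_\epsilon(y)}-\frac{\rho_0(x)}{\rho_0(y)}\right|
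=\frac{\epsilon\,\bigl||x|^m-|y|^m\bigr|}{|y|^m\rho_\epsilon(y)}\le C\epsilon .
$$

*Step 2. Compactness.* Suppose that $\Delta=\|w_\epsilon-1\|_\infty$ satisfies $\Delta/\epsilon^\sigma\to\infty$ along a sequence $\epsilon\to0$. Put
$$
\psi=(w_\epsilon-1)/\Delta,\qquad n=\lfloor\epsilon^{\sigma-1}\rfloor .
$$
Then $\|\psi\|_\infty=1$ and $|\nabla\psi|\le C/(\Delta|x|)$. Step 1 gives $\|Q^n\psi-\psi\|_\infty\le Cn\epsilon/\Delta\to0$.

Differentiate $Q^n\psi=\sum_Gp_G\cdot(\psi\circ G)$, using (S2) and (S5):
$$
|\nabla Q^n\psi(x)|\le\frac{C}{|x|}\Bigl(1+\frac{\mathbb E_x\theta^{k_n}}{\Delta}\Bigr).
$$
Since $n^{-1/(m+1)}\le C\epsilon^\sigma$, (S7) shows that this is bounded on compact sets away from $0$. A subsequence of $\psi$ therefore converges locally uniformly on $\mathbb T^d\setminus\{0\}$ to a bounded fixed point of $Q$. By Lemma 5, the limit is a constant $c_*$.

*Step 3. Matching at the origin.* Let $\tau$ be the hitting time of $Y$. For $|x|\ge\epsilon^\sigma$, Step 1 and (S6) give
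$$
|\psi(x)-\mathbb E_x\psi(x_{\tau\wedge n})|\le Cn\epsilon/\Delta\to0,\qquad
\mathbb P_x(\tau>n)\le C\epsilon^{\sigma/m}\to0 .
$$
Hence $\psi\to c_*$ uniformly on $|x|\ge\epsilon^\sigma$. On $|x|\le\epsilon^\sigma$, Lemma 4 gives $|\psi|\le C\epsilon^\sigma/\Delta\to0$. The two regions meet, so $c_*=0$. This contradicts $\|\psi\|_\infty=1$. ∎

## III. Scaling behavior

Put $Z_\epsilon=\int h_\epsilon\,dx$ and $H_\epsilon=\int\log J_\epsilon\,h_\epsilon\,dx$. Then $\Sigma(\epsilon)=H_\epsilon/Z_\epsilon$. This is the exact form of the heuristic in [1], which divides the expansion per burst by the mean laminar time.

**Proof of Theorem B.** We use the inequalities
$$
|\log J_\epsilon|\le C\rho_\epsilon,\qquad
\epsilon/\rho_\epsilon\le C\epsilon^\sigma|x|^{-m\sigma},\qquad m\sigma<1 .
$$
The first shows that $H$ is finite. Together with $\log J_\epsilon-\log J_0=O(\epsilon)$, it also gives
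$$
\left|\frac{\log J_\epsilon}{\rho_\epsilon}-\frac{\log J_0}{\rho_0}\right|\le\frac{C\epsilon}{\rho_\epsilon}.
$$
By Theorem A, it follows that $H_\epsilon=H+O(\epsilon^\sigma)$.

The invariant probability of $Y$ is at least $c/Z_\epsilon$. Thus (S2) and Birkhoff's theorem give $\lambda_d\ge c/Z_\epsilon$. This proves $H>0$ and $\lambda_d\ge c\,\Sigma$. It remains to evaluate $Z_\epsilon$.

(i) *The case $d<m$.* We have
$$
\int_{\mathbb R^d}\frac{dx}{\epsilon+a|x|^m}=\frac{\pi A_d}{m\sin(\pi d/m)}\,a^{-d/m}\epsilon^{d/m-1}.
$$
Replacing $\mathbb R^d$ by the torus changes this by $O(1)$. Also $|u_\epsilon-1|\le C(\epsilon+|x|^{m\sigma})$. Since $d+m\sigma<m$, rescaling shows that $\int_{\mathbb R^d}|x|^{m\sigma}/\rho_\epsilon$ is a constant times $\epsilon^{\sigma+d/m-1}$. All errors are therefore of relative size $O(\epsilon^\sigma)$.

(ii) *The case $d=m$.* By Theorem A, $Z_\epsilon=(1+O(\epsilon^\sigma))\int u_0/\rho_\epsilon$, and
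$$
\int\frac{u_0}{\rho_\epsilon}=\frac{A_d}{ma}\log\Bigl(1+\frac{a\delta^m}{\epsilon}\Bigr)+\int\frac{u_0-\mathbf 1_U}{\rho_\epsilon}.
$$
Since $|u_0-\mathbf 1_U|\le C|x|$, the last integral is finite at $\epsilon=0$. It differs from that value by at most $C\epsilon^\sigma\int|x|^{1-m-m\sigma}dx=O(\epsilon^\sigma)$. This defines $\kappa$.

(iii) *The case $d>m$.* Here $|h_\epsilon-h_0|\le C\epsilon^\sigma|x|^{-m-m\sigma}$, and this bound is integrable. ∎

### Individual exponents for $d=2$

Let $\mu_0=h_0\,dx$. The backward orbits of $f_0$, with the measure $\int\mathbb P_x\,d\mu_0(x)$, form the natural extension of $(f_0,\mu_0)$. Almost every orbit visits $Y$ infinitely often in both directions of time, so the system is conservative. We use the standard facts on inducing, Kac's formula and Hopf's ratio ergodic theorem [13].

For a backward orbit starting in $Y$, let $0=t_0<t_1<\cdots$ be its visits to $Y$, and put
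$$
\Phi_k=\sum_{t_{k-1}<j\le t_k}|x_j|^m .
$$
Kac's formula and $\int|x|^md\mu_0<\infty$ show that $\Phi_1$ is integrable. By stationarity, $\Phi_k=o(k)$ almost everywhere.

Fix a small ball $V\subset Y$. A backward orbit starting in $V$ is a pair $(x,\gamma)$, where $\gamma=(G_n)$ is a sequence of successive inverse branches on $V$. By (S5), the laws of $\gamma$ for different $x\in V$ are equivalent. So the measure on pairs is equivalent to a product measure.

By (S2), $|\nabla\log|G_nx||\le C$ on $V$. We take $V$ so small that $1/2\le|G_nx'|/|G_nx|\le2$ for all $x,x'\in V$ and all branches. With $t_k$ the visits of $(x,\gamma)$, (S2) then gives
$$
\|DG_n(x')\|\le C\theta^k|G_nx|\qquad(x'\in V,\ t_{k-1}<n\le t_k). \tag{S8}
$$

**Lemma 6.** *The measure $\mu_0$ is ergodic.*

*Proof.* We use Hopf's argument. Let $\psi$ be Lipschitz and vanish near $0$. The ratio of the Birkhoff sums of $\psi$ and $\rho_0$ converges almost everywhere, with the same limit in both directions of time. The forward limit depends only on $x$.

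Both functions have gradient $O(|x|^{m-1})$. By (S8), their backward sums at $(x,\gamma)$ and $(x',\gamma)$ differ by at most $C\sum_k\theta^k\Phi_k<\infty$. The sums of $\rho_0$ diverge, so the backward limit depends only on $\gamma$.

The limit is thus constant almost everywhere on $V$. By invariance and Lemma 3, it is constant almost everywhere on the torus. Such functions $\psi$ are dense in $L^1(\mu_0)$. ∎

Since $\log\|Df_0(x)^{\pm1}\|\le C|x|^m$, Oseledets' theorem applies to the first return map to $Y$. Call its exponents $\chi_1\ge\chi_2$, and put $\Lambda_i=\mu_0(Y)\chi_i$. Kac's formula gives $\Lambda_1+\Lambda_2=H$, and (S2) gives $\Lambda_2>0$.

To pass to the limit $\epsilon\to0$, we follow the strategy of Furstenberg and Kifer [14], which was used for torus endomorphisms in [15]. An *invariant family* for $f_\epsilon$ is a measurable family $\zeta_x$ of probabilities on the projective line with $Df_\epsilon(x)_*\zeta_x=\zeta_{f_\epsilon(x)}$ almost everywhere. With $v$ a unit vector, put
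$$
I_\epsilon(\zeta)=\iint\log|Df_\epsilon(x)v|\,d\zeta_x(v)\,h_\epsilon(x)\,dx .
$$

We need the two-dimensional case of a theorem of Ruelle [16, Theorem 4.1]:

> Let $T_k$ be $2\times2$ matrices with $\limsup k^{-1}\log\|T_k\|\le0$, and put $P_k=T_k\cdots T_1$. Suppose that $(P_k^TP_k)^{1/2k}$ converges to a matrix with two distinct positive eigenvalues. Fix $\beta>0$. For every sequence $T'$ close enough to $T$ in the norm $\sup_ke^{\beta k}\|T_k'-T_k\|$, the corresponding limit exists and has the same eigenvalues. Its eigenprojections are Lipschitz functions of $T'$. Vectors in each eigenline grow at the exponential rate given by that eigenvalue.

**Lemma 7.** *If $R_0$ has no real eigenvalue, every invariant family for $f_0$ satisfies $I_0(\zeta)=\Lambda_2$.*

*Proof.* By the theorems of Kac and Birkhoff, $I_0(\zeta)/\mu_0(Y)$ is the mean growth rate per return of a direction drawn from $\zeta$. This settles the case $\chi_1=\chi_2$.

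Suppose that $\chi_1>\chi_2$. Let $E^1$ and $E^2$ be the Oseledets lines on the natural extension. The slow line $E^2$ depends only on $x_0$. In the basis formed by unit vectors of these lines, the slope of any other direction tends to zero under forward returns. By Poincaré recurrence, $\zeta_{x_0}$ is carried by $E^1$ and $E^2$. The weight of $E^1$ is constant by Lemma 6. If it is zero, then $I_0(\zeta)=\Lambda_2$.

Assume that this weight is positive. Then $E^1$ is the atom of $\zeta_{x_0}$ other than $E^2$. So $E^1=E(x_0)$ for a measurable invariant line field $E$ on the torus. We show that $E$ has a continuous version.

By Fubini's theorem, choose $\gamma$ such that the following holds for almost every $x\in V$: the orbit $(x,\gamma)$ is Oseledets regular, $\Phi_k=o(k)$, and $E^1(x,\gamma)=E(x)$. Fix one such $x$, with visits $t_k$. For $x'\in V$, put
$$
T_k(x')=DG_{t_k}(x')\,DG_{t_{k-1}}(x')^{-1}.
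$$
This is a product of the matrices $Df_0(G_jx')^{-1}$, and all its partial products are bounded by (S2). Differentiate the product, using $\|D^2f_0(y)\|\le C|y|^{m-1}$ and (S8):
$$
\|T_k(x')-T_k(x'')\|\le C\theta^k\Phi_k\,|x'-x''| .
$$
Ruelle's theorem applies with any $\beta<\log(1/\theta)$. On a ball $V'$ about $x$, it gives a continuous line field whose vectors satisfy
$$
|DG_{t_k}(x')v|\,/\,\|DG_{t_k}(x')\|\to0. \tag{S9}
$$
At most one line at $x'$ can have this property.

For almost every $x'$ and for $v\in E(x')$, the ratio $|DG_n(x')v|/\|DG_n(x')\|$ decays exponentially along the visits of $(x',\gamma)$ itself. Between its $k$th and $(k+1)$th visits, the ratio changes by a factor at most $e^{C\Phi_{k+1}}=e^{o(k)}$, with $\Phi$ evaluated on that orbit. So the ratio tends to zero along all $n$, and $E(x')$ satisfies (S9). Hence $E$ agrees almost everywhere on $V'$ with a continuous line field.

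By Lemma 3, $f_0^n(V')=\mathbb T^2$ for some $n$. Invariance then gives a continuous version of $E$ near every point, and these versions agree on overlaps. The resulting line field is invariant everywhere. At the origin this says $R_0E(0)=E(0)$, a contradiction. ∎

**Proof of Theorem C.** Measurable families of probabilities form a compact convex subset of the dual of $L^1(\mathbb T^2;C(\mathbb P^1))$, with the weak-$*$ topology. Consider the affine map
$$
(\Pi_\epsilon\zeta)_x=\bigl(Df_\epsilon(x)^{-1}\bigr)_*\zeta_{f_\epsilon(x)} .
$$
For a continuous test function $\psi$, a change of variables gives
$$
\iint\psi\,d(\Pi_\epsilon\zeta)_x\,dx=\iint\sum_{f_\epsilon(y)=x}\frac{\psi\bigl(y,Df_\epsilon(y)^{-1}v\bigr)}{J_\epsilon(y)}\,d\zeta_x(v)\,dx .
$$
Thus $\Pi_\epsilon\zeta$ is jointly continuous in $(\epsilon,\zeta)$. Invariant families therefore exist, and their limit points as $\epsilon\to0$ are invariant for $f_0$.

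For $\epsilon>0$, choose an invariant family with $I_\epsilon(\zeta^\epsilon)=Z_\epsilon\lambda_2(\epsilon)$. If the exponents differ, take the point mass on the slow Oseledets line. If they coincide, any invariant family will do.

Since $\bigl|\log|Df_\epsilon(x)v|\bigr|\le C\rho_\epsilon(x)$, Theorem A shows that the functions $h_\epsilon(x)\log|Df_\epsilon(x)v|$ are uniformly bounded. For each $x\ne0$ they converge uniformly in $v$. Hence they converge in $L^1(\mathbb T^2;C(\mathbb P^1))$. Along any sequence for which $\zeta^\epsilon\to\zeta$, Lemma 7 now gives
$$
Z_\epsilon\lambda_2(\epsilon)\to I_0(\zeta)=\Lambda_2 .
$$
By compactness, the full limit exists. It follows that $Z_\epsilon\lambda_1=H_\epsilon-Z_\epsilon\lambda_2\to\Lambda_1$, and so $\lambda_i/\Sigma\to\Lambda_i/H$. For $m=2$, we have $Z_\epsilon\sim(\pi/a)\log(1/\epsilon)$, which proves (1). ∎

## References

[1] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

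[2] K. Umeno and K. Okubo, Prog. Theor. Exp. Phys. **2016**, 021A01.

[3] K. Okubo and K. Umeno, *Universality of the Route to Chaos: Exact Analysis*, arXiv:1708.00692.

[4] K. Okubo and K. Umeno, *Universal Critical Behavior of Transition to Chaos: Intermittency Route*, arXiv:2109.14485.

[5] A. J. Homburg and T. Young, arXiv:math/0105249.

[6] H. Hu and S. Vaienti, arXiv:math/0510527.

[7] P. Eslami, I. Melbourne and S. Vaienti, arXiv:1904.03184.

[8] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory* (Springer), Chapter 4.

[9] K. Okubo and K. Umeno, Chaos **31**, 033135 (2021).

[10] F. Argoul, A. Arneodo and P. Richetti, J. Phys. (France) **49**, 767 (1988).

[11] K. Krzyżewski and W. Szlenk, Studia Math. **33**, 83 (1969); M. Viana and K. Oliveira, *Foundations of Ergodic Theory* (Cambridge, 2016), Chapters 11–12.

[12] M. Thaler, Israel J. Math. **37**, 303 (1980).

[13] J. Aaronson, *An Introduction to Infinite Ergodic Theory* (AMS, 1997).

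[14] H. Furstenberg and Y. Kifer, Israel J. Math. **46**, 12 (1983).

[15] M. Andersson, P. D. Carrasco and R. Saghin, arXiv:2206.08295.

[16] D. Ruelle, Publ. Math. IHÉS **50**, 27 (1979).
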